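# Dynamic Self-Index Below δ-Optimal Space

Claude

*Autonomous unpublished manuscript*

## Abstract

A dynamic self-index keeps a string compressed while the string is edited and searched. The best space guarantee known for polylogarithmic operations is the δ-optimal bound of $D=\delta\log\frac{n\log\sigma}{\delta\log n}$ words, where $n$ is the length, $\sigma$ the alphabet size, and $\delta$ the substring complexity. This bound is tight for the worst string with these parameters. On a given string, however, it can be $\Theta(\log n)$ times the size $z$ of the LZ77 parse and the size $g$ of the smallest run-length grammar.

We present a dynamic self-index that occupies
$$O\big(\min\{g\log\log n,\ z+D/\log\log n\}\big)$$
words, up to an additive polylogarithmic term. The bound refers to the current string and holds at all times, including during updates. The index inserts or deletes a letter in amortized polylogarithmic time, locates a pattern of length $m$ in $O(m)+(1+occ)\log^{O(1)}n$ time, and answers count, suffix array and inverse suffix array queries. If operations may take $O(n^\varepsilon)$ time, the space drops to $O(z)$ words, up to the same additive term.

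## 1 Introduction

Genome collections and version histories are large, repetitive and frequently modified. A *dynamic self-index* stores such a text in compressed form, reports the occurrences of a pattern, and accepts insertions and deletions. Its purpose is to need about as much memory as a good static compressor would.

The usual target is δ-optimal space, that is, $O(D)$ words [17]. Static indexes reach it for pattern matching [16] and for suffix array queries [14]. Nishimoto and Tabei reached it dynamically, with their dynamic suffix array [22] and their much faster dynamic RR-index [23]. Earlier dynamic indexes use $O(z\log n\log^*n)$ words [20], or use space proportional to the number of Burrows–Wheeler runs but may spend linear time on one edit [21]. Appendix A compares these results.

The bound $D$ can be far from the compressed size of the text at hand. Take $t$ strings $X_1,\dots,X_t$ of length $t$ with all letters distinct, and concatenate all products $X_iX_j$. This text has a grammar of size $O(t^2)$, yet $D=\Theta(t^2\log t)$. Each junction creates new substrings at $\Theta(\log n)$ scales, and the δ-optimal bound pays at every scale. The dynamic indexes above meet this cost because they store a locally consistent parse, which is what keeps their edits local. We show that fast edits do not require this space.

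**Our contributions.** Throughout, logarithms are binary and are taken to be at least 1.

**Theorem 1.** *Let $\alpha$ be a power of two with $C\log n\le\alpha\le n^{O(1)}$, for a sufficiently large constant $C$. There is a randomized dynamic self-index that at all times occupies*
$$O\Big(\min\Big\{g\log\log_\alpha n,\ \ z+\frac{D}{\log\alpha}\Big\}\Big)+\log^{O(1)}n$$
*words, where $g$, $z$ and $D$ refer to the current text. It supports*

- *insertion and deletion of a letter in amortized $\alpha^{O(1)}$ time;*
- *access, longest common extension, suffix array and inverse suffix array queries in $\alpha^{O(1)}$ time;*
- *counting a pattern of length $m$ in $O(m)+\alpha^{O(1)}$ time, using $O(m)$ temporary words, and reporting each occurrence in $\alpha^{O(1)}$ further time.*

*The answers and bounds hold with high probability. All exponents are absolute constants.*

**Corollary 2.** *Up to an additive $\log^{O(1)}n$ term, the index takes*

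1. *$O(\min\{g\log\log n,\ z+D/\log\log n\})$ words, with polylogarithmic time in place of $\alpha^{O(1)}$;*
2. *$O(z)$ words, with $O(n^\varepsilon)$ time in place of $\alpha^{O(1)}$, for any constant $\varepsilon>0$.*

The first bound is always $O(D)$. It also lowers the guaranteed ratio to the smallest grammar from $O(\log n)$ to $O(\log\log n)$. In terms of $z$ alone it is $O(z+z\log(n/z)/\log\log n)$, so on the strings of Bille et al. [6] the index is asymptotically smaller than every straight-line program. To our knowledge, no earlier dynamic index attains either bound.

The worst-case factor $\log n/\log\log n$ over $z$ is unavoidable for LZ-like encodings of polylogarithmic height [25], on which our index is built. Polylogarithmic access in $O(z)$ words is open even for static texts [7].

The improvement is in space. Our time exponents are large and unoptimized, so the RR-index remains much faster. We report no experiments.

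The construction has three parts.

1. We keep a locally consistent parse without storing it. Each phrase of an encoding holds $O(1)$ *bits* per scale, and these bits reveal the parse one binary digit at a time.
2. We write the multiset of substrings of each power-of-two length as an implicit signed sum. An edit adds two terms per length and leaves the rest untouched.
3. The index periodically recompresses its own text, in time proportional to the compressed size up to an $\alpha^{O(1)}$ factor, and within the space bound. This step competes with the smallest grammar without searching for a grammar.

We use several earlier ideas. The parse applies one round of deterministic coin tossing [8], truncated in the spirit of Kosolobov [18]. The treatment of suffix ranks by doubling, with a separate periodic case, follows Kempa and Kociumaka [13, 14]. Searching implicit sets by function inversion [9, 10, 24] is due to Aronov et al. [1], and has been applied to texts with read-only access [5, 26]. Shortening copy chains by sampling phrases comes from Kempa and Saha [15]. Height-bounded encodings were introduced by Bannai et al. [2], and Shibata and Fujie [25] determined their static worst-case size relative to $z$.

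**Organization.** Section 2 gives definitions and Section 3 the implicit parse. Sections 4 and 5 describe the index and its queries. Section 6 treats updates and proves Theorem 1. The remaining proofs are in Appendices B–D.

## 2 Preliminaries

**Basic notation.** Strings are indexed from 0, and $T[i..j)=T[i]\cdots T[j-1]$. The text $T$ has length $n\ge2$ over an integer alphabet of size $2\le\sigma\le n^{O(1)}$. Two extra letters $\$$ and $\#$ are respectively smaller and larger than all others.

A *fragment* is a substring together with its position. It is *leftmost* if the same string has no earlier occurrence. A fragment that contains a leftmost fragment is itself leftmost.

A positive integer $\pi$ is a *period* of $S$ if $S[i]=S[i+\pi]$ whenever both sides exist. By the Fine–Wilf theorem, a string with periods $\pi,\pi'$ and length at least $\pi+\pi'$ has period $\gcd(\pi,\pi')$.

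$\mathrm{SA}[r]$ is the start of the suffix that exceeds exactly $r$ other suffixes, and ISA is the inverse permutation. An LCE query returns the length of the longest common prefix, or suffix, of two fragments.

**Model of computation.** We use the word RAM with $\Theta(\log n)$-bit words. The operations are polynomially many and are fixed before the random choices. "With high probability" means probability $1-n^{-c}$ for any desired constant $c$. We call an operation *fast* if it takes $\alpha^{O(1)}$ time. Since $\alpha\ge\log n$, this absorbs polylogarithmic factors.

**Substring complexity.** Let $d_k$ be the number of distinct substrings of length $k$. Then $\delta=\max_k d_k/k$ and $D=\delta\log\frac{n\log\sigma}{\delta\log n}$.

**Encodings.** An *encoding* cuts a string into *phrases*. The phrase at positions $[s,t)$ is either a one-letter *literal* or a *copy* with a source $s'<s$ satisfying $T[s..t)=T[s'..s'+t-s)$. For $x$ in a copy phrase, put
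$$\mu(x)=s'+\big((x-s)\bmod(s-s')\big).$$
The *size* is the number of phrases. The *height* is the largest number of applications of $\mu$ needed to reach a literal.

The minimum size is $z$. It is attained by the greedy LZ77 parse, whose literals are the first occurrences of letters. In any encoding, every nonempty leftmost fragment contains the first position of some phrase, since otherwise it lies inside a copy.

**Grammar-based compression.** A run-length grammar has rules $A\to a$, $A\to BC$ and $A\to B^d$, and derives one string. Let $g$ be the minimum number of rules deriving $T$. We use four known facts.

- **(F1)** $\delta\le z=O(g)$ and $g=O(D)$ [17].
- **(F2)** A run-length grammar can be converted in linear time into one of height $O(\log n)$ with a constant factor more rules [19].
- **(F3)** Prune the parse tree by expanding only the leftmost node of each nonterminal, and only the first child of a run-length node. This gives an encoding whose size and height are at most a constant times those of the grammar. Each copy phrase spans either a node or all children but the first of a run-length node [2].
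- **(F4)** After $k$ single-letter edits, the LZ77 size is at most $3z+3k$ ([11]; see [3] for substitutions).

## 3 Implicit Locally Consistent Parsing

### 3.1 The Workspace

The index handles its strings as fragments of a single string $W$, the *workspace*. It has length $n^{O(1)}$ and is stored as an encoding of height $O(\alpha^4)$. We may append a phrase or remove the last one.

Let $\varphi$ be a Karp–Rabin fingerprint [12] with $b=O(\log n)$ bits. Each phrase stores the fingerprints of the prefixes of $W$ that end at $s$, at $t$ and, for a copy, at $s'$. For $s<p\le t$ in a copy, write
$$p-s=u(s-s')+v,\qquad 0\le v<s-s',\qquad \hat p=s'+v. \tag{1}$$
Then $W[0..p)=W[0..s)\cdot W[s'..s)^u\cdot W[s'..\hat p)$, and $\hat p=\mu(p)$ if $p<t$. Unrolling this identity gives any prefix fingerprint fast. Letters, fingerprints of fragments, LCE queries and lexicographic comparisons are therefore fast.

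Call the following strings *relevant*, each optionally followed by $\#$:

- substrings of query patterns;
- concatenations of at most two substrings of versions of the text, padded with $\$$ as in Section 4;
- periodic extensions of such substrings to length $O(n)$.

There are polynomially many relevant strings. We condition on the high-probability event that $\varphi$ separates those of equal length.

### 3.2 Anchors

**Lemma 3.** *Let $\beta=4b+12$. For every $k\ge0$, some positions of each string $S$ can be designated as its $k$-anchors so that the following hold.*

1. *A $k$-anchor $p$ satisfies $6\cdot2^k\le p\le|S|-6\cdot2^k$. Whether such a position is a $k$-anchor depends only on $S[p-6\cdot2^k..p+6\cdot2^k)$. For $k=0$ all such positions are anchors.*
2. *Distinct $k$-anchors are at distance at least $2^k$. For $k\ge1$, every $k$-anchor is a $(k-1)$-anchor.*
3. *If $S$ is relevant and has no $k$-anchor, then $S[\beta2^k..|S|-\beta2^k)$ is empty or has a period at most $2^k$.*
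4. *Whether $p$ is a $k$-anchor can be decided from the $(k-1)$-anchors within distance $2^{k+1}$ of $p$, using $O(1)$ fingerprints and word operations.*

*Proof.* See Appendix B. ∎

The anchors near one phrase boundary occupy $\Theta(\log n)$ levels. The next lemma stores all of them in $O(1)$ words.

**Lemma 4.** *With $O(1)$ words per phrase, the $k$-anchors of a fragment of $W$ that lie in a given interval of $2^k$ positions can be listed fast. Appending a phrase is fast.*

*Proof.* By Lemma 3(1), it suffices to list anchors of $W$. Put $\lambda_k=\max\{1,2^{k-2}\}$. For a phrase $[s,t)$, divide the positions within distance $16\cdot2^k$ of $s$ into *cells* of $\lambda_k$ positions. Store one bit per cell, set if the cell contains a $k$-anchor of $W[0..t)$. This takes $O(1)$ bits per level, hence $O(1)$ words per phrase.

*Lookup.* Let $I$ be an interval of at most $2^k$ positions, all at distance at least $6\cdot2^k$ from the ends of $W$. Extend $I$ by $6\cdot2^k$ on both sides to a fragment. While this fragment lies inside a copy phrase, move its start $x$ to $\mu(x)$. Its content does not change.

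After $O(\alpha^4)$ moves, with total shift $\eta$, the phrase $[s,t)$ containing its last letter starts inside it. By locality, $p\in I$ is a $k$-anchor of $W$ exactly when $p-\eta$ is a $k$-anchor of $W[0..t)$. Return the $O(1)$ set cells of that phrase that meet $I-\eta$.

*Refinement.* Suppose a level-$k$ cell $I$ contains a $k$-anchor $p$. If $k\le2$, the cell is $\{p\}$. Otherwise $p$ is also a $(k-1)$-anchor, and we look up $I$ at level $k-1$. One returned cell contains $p-\eta$. Any other would contain a second $(k-1)$-anchor at distance less than $\lambda_k+\lambda_{k-1}\le2^{k-1}$, contradicting Lemma 3(2). So exactly one cell is returned. We refine it recursively and add $\eta$. The recursion never branches, so it finds $p$ with at most $k$ lookups.

To list anchors, perform one lookup, refine each returned cell, add the shift, and keep the positions in $I$. To append a phrase, compute its bits in increasing order of $k$ using Lemma 3(4). Level $k$ needs only lookups at lower levels. ∎

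**Lemma 5.** *Let $\tau$ be a power of two and $U$ a relevant fragment with $|U|\ge2\beta\tau$. One can decide fast whether $U$ has a period at most $\tau$. If so, one can find its least period $\pi$ and an occurrence of its* root*, a rotation of $U[0..\pi)$ that depends only on the set of rotations of that string.*

*Proof.* See Appendix B. ∎

## 4 The Dynamic Index

The index consists of the workspace and, for each power of two $L$, a representation of the length-$L$ substrings of the text.

### 4.1 Families of Windows

Fix a power of two $\bar n=O(n)$ that exceeds the text length until the next recompression, and put $T'=T\$^{2\bar n}$. Let $L\in\{1,2,4,\dots,2\bar n\}$ and $\ell=\lfloor L/2\rfloor$. A *window* is a substring of length $L$.

A *family* is a sequence of *members* $(S,w)$, where $S$ is a relevant fragment of $W$ with $|S|<2L$, and $w$ is an integer weight. A member gives weight $w$ to each of its windows, counted with multiplicity. The family stands for the resulting formal sum of strings. Weights may be negative. We compute them modulo a number $2^{O(\log n)}$ that exceeds every count we request.

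A family is *implicit* if its $a$-th member can be computed fast from $a$. For $\ell\le|V|\le L$, let $\mathsf{below}(V)$ be the total weight of the windows that start with $V[0..\ell)$ and are lexicographically smaller than $V$.

**Lemma 6.** *Let $\Lambda=\alpha^{O(1)}$. Consider $N=n^{O(1)}$ items with $O(1)$ keys and $O(1)$ weights each. Suppose that keys can be compared, and weights computed, fast from the item numbers. A structure of $O(N/\Lambda)$ words supports two fast operations:*

- *select the item of a given rank under any key;*
- *sum a weight over the items whose keys lie in given intervals.*

*It is built in $N\alpha^{O(1)}$ time and $O(1+N/\Lambda)$ words, and is correct with high probability. Nothing is stored if $N<\Lambda$.*

*Proof.* See Appendix C. ∎

**Lemma 7.** *With the bounds of Lemma 6, an implicit family of $N$ members supports fast $\mathsf{below}$ queries. Moreover, each member $S$ has a set of* marks *with the following properties.*

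1. *The strings $S[p..|S|)$, over all members $S$ and marks $p$, can be accessed fast by lexicographic rank.*
2. *Given a relevant $U$ of length $\ell$, one can compute fast one of the following, independently of the family:*
   - *(a) an offset $q\le\ell$ such that $x+q$ is a mark whenever $U$ occurs at $x$ in a member;*
   - *(b) a period $\pi$ of $U$ such that, for every occurrence of $U$ in a member, its maximal right extension with period $\pi$ ends at a mark.*

*Proof.* See Appendix D. ∎

A *growing family* receives members at its end. Whenever an aligned block of $2^e$ members is completed, for any $e$, we build Lemma 7 on that block, as in [4]. This multiplies space by $O(\log n)$ and takes amortized $\alpha^{O(1)}$ time per member. The whole family is a disjoint union of $O(\log n)$ blocks.

### 4.2 The Family of an Encoded Text

**Lemma 8.** *Suppose $T'$ is a prefix of $W$, and $T$ is encoded by the first $K$ phrases, with height $h=O(\alpha^4)$. In $K\alpha^{O(1)}$ time and $O(K)$ words one can compute $O(K)$ integers with the following property. For every $L$, they define an implicit family of $O(K(h+1))$ members that stands for the windows of $T'$ starting in $[0,n)$.*

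*Proof.* Let $\omega(x)$ be the window starting at $x$, and let $Q(p)=\sum_{x<p}\omega(x)$ as a formal sum. For a copy phrase $[s,t)$ and $s<p\le t$, with $u$ and $\hat p$ as in (1),
$$Q(p)=Q(\hat p)+(u+1)\big(Q(s)-Q(s')\big)+R(p),\qquad R(p)=\sum_{s\le x<p}\big(\omega(x)-\omega(\mu(x))\big). \tag{2}$$

Terms of $R(p)$ with $x+L\le t$ vanish, because $T[s'..t)$ has period $s-s'$. The remaining $x$ form an interval of fewer than $L$ positions, so their windows form one member. Their images under $\mu$ consist of at most two such intervals and some complete passes over $[s',s)$. Complete passes occur only if $s-s'<L$. Thus $R(p)$ is the sum of at most four members.

Let $E$ consist of $n$, the phrase starts and the sources. Consider $e\in E$ with $e>0$. If position $e-1$ is a literal, use $Q(e)=Q(e-1)+\omega(e-1)$. Otherwise apply (2) to $p=e$, then to $\hat p$, and so on until a phrase start is reached. Every step after the first applies $\mu$, so there are at most $h+1$ steps. In both cases
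$$Q(e)=\sum_{e'\in E,\ e'<e}a_{e,e'}\,Q(e')+R_e .$$
Here $R_e$ consists of $O(h+1)$ members, each computable fast. The $O(h+1)$ nonzero coefficients $a_{e,e'}$ do not depend on $L$.

Start with $c_n=1$ and all other $c_e=0$. Scan $E$ in decreasing order, adding $c_ea_{e,e'}$ to $c_{e'}$. Since $Q(0)=0$, this gives $Q(n)=\sum_{e>0}c_eR_e$ for all $L$ at once. We store only the numbers $c_e$. ∎

### 4.3 Space Complexity

The workspace and the numbers $c_e$ take $O(K)$ words. Apply Lemma 7 to the $O(\log n)$ families of Lemma 8, with $\Lambda=\lceil(h+1)\log n\rceil$. The total is $O(K)$ words, built in $K\alpha^{O(1)}$ time.

## 5 Query Algorithms

Assume that, for each $L$, the windows of the current $T'$ starting in $[0,n)$ are the sum of $O(\log n)$ families equipped with Lemma 7. Section 6.1 maintains this invariant. We write $\mathsf{below}_L$ for the sum of their answers.

**Lemma 9.** *Under this invariant, all queries have the bounds in Theorem 1.*

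*Proof.* Access and LCE were treated in Section 3.1.

*Step (i): ranks.* For $|P|\le\bar n+1$, let $\mathsf{rank}(P)$ count the $x<n$ whose suffix of $T'$ is smaller than $P$. Such a suffix first differs from $P$ at an index in $[\lfloor L/2\rfloor,L)$ for exactly one $L$. Hence
$$\mathsf{rank}(P)=\sum_{L:\ \lfloor L/2\rfloor<|P|}\mathsf{below}_L\big(P[0..\min\{L,|P|\})\big).$$
This is fast when $P$ is a relevant fragment of $W$. In particular, $\mathrm{ISA}[i]=\mathsf{rank}(T'[i..i+\bar n))$.

*Step (ii): suffix array.* Let $X$ be the suffix of $T'$ starting at $\mathrm{SA}[r]$. Then $P\le X$ exactly when $\mathsf{rank}(P)\le r$. Also, $P$ is a prefix of $X$ exactly when $P\le X<P\#$. We can perform both tests on a concatenation or a periodic extension of fragments, by appending it temporarily to $W$.

We find $V=X[0..L)$ for $L=1,2,4,\dots,\bar n$, given $U=X[0..\ell)$. Since $V$ has nonzero total weight, it is a window of some member. Apply Lemma 7(2) to $U$. Case (a) gives an offset $q$. In case (b), use binary search to find the length $q$ of the longest prefix of $V$ with period $\pi$, and stop if $q=L$.

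In either case we know $V[0..q)$, and $V[q..L)$ is a prefix of a string in one of the lists of Lemma 7(1). For each listed string $Y$, form the candidate $V[0..q)Y$, truncated to at most $L$ letters. Candidates are nondecreasing along each list. A candidate is at most $X$ exactly when it is at most $V$. Binary search in each list therefore finds $V$ as the largest candidate that is at most $X$.

Keep $V$ in $W$ for the next round. This adds $O(\log n)$ to the size and height of $W$ over all rounds. The final $V$ contains $\$$, and its first $\$$ is at offset $n-\mathrm{SA}[r]$. Then remove the temporary phrases.

*Step (iii): patterns.* For an explicit pattern $P$ with $m\le n$, compute the prefix fingerprints and all anchors of $P\#$ directly. By Lemma 3(2) and (4), this takes $O(\sum_k m/2^k)=O(m)$ time. These data replace the workspace operations on $P$ in Step (i). The occurrences of $P$ are the values $\mathrm{SA}[r]$ with $\mathsf{rank}(P)\le r<\mathsf{rank}(P\#)$. ∎

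## 6 Update Operations

Updates are grouped into *phases*. A phase starts with a text $T_0$, an encoding of it of size $K$, and the structure of Section 4. It ends with a recompression.

### 6.1 Insertion and Deletion

We represent the current padded text by an AVL tree. Its leaves are fragments of the padded $T_0$, or inserted letters stored as literals. An edit creates $O(\log n)$ new nodes by path copying, as in AVL grammars [27].

For each new internal node, append to $W$ copies of the strings of its two children. Every version of the padded text is then a fragment of $W$. The height of $W$ exceeds its initial height by at most the largest height of the tree, which is $O(\log n)$.

Consider an insertion at position $i$. It removes the old windows starting in $(i-L,i)$ and adds the new windows starting in $(i-L,i]$, with both intervals restricted to nonnegative positions. All other windows are preserved. We record this by two members, of weights $-1$ and $+1$, in a growing family for $L$. Deletion is symmetric.

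These members are computable from $i$ and the locations of the two versions in $W$. Together with the family of $T_0$, they give the invariant of Section 5. Thus $k$ edits take amortized $\alpha^{O(1)}$ time each and add $O(k\log n)$ words.

### 6.2 Recompression

Let $T$ be the text at the end of a phase. Put
$$J=\lceil\log_\alpha n\rceil,\qquad \Delta=\sum_{j=0}^{J}\Big(1+\frac{d_{4\alpha^j+1}}{\alpha^j}\Big),\qquad F(T)=\min\{g\log J,\ z+\Delta\}.$$

**Theorem 10.** *Given $T'$ as a fragment of $W$, one can compute, with high probability, an encoding of $T$ of size $O(F(T))$ and height $O(\alpha^4)$. This takes $z\alpha^{O(1)}$ time and $O(F(T))+\log^{O(1)}n$ additional words.*

The algorithm uses the following search.

**Lemma 11.** *Fix $L\ge2$. Consider a growing list of $N$ intervals of text positions, each of at most $L$ positions and computable fast. Suppose both endpoints are nondecreasing along the nonempty intervals. With $O(N/\log n)$ words and amortized $\alpha^{O(1)}$ time per interval, one can answer the following query fast: given a fragment $P$ of $T$ with $L/2\le|P|<L$, find its leftmost occurrence that starts in a listed interval.*

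*Proof.* The windows starting in an interval form a member of weight 1 in a growing family. A block of this family contains an admissible occurrence exactly when $\mathsf{below}(P\#)-\mathsf{below}(P)>0$. Descend through the blocks to the first interval containing one. By monotonicity, this interval contains the leftmost one. Find it by binary search on prefixes of the interval, since a family with one member needs no stored structure. ∎

**Step 1: radii.** Compute the set $\Gamma$ of LZ77 phrase starts from left to right. For each $L$, keep the intervals $(\gamma-L,\gamma]$ for the starts found so far. If $\gamma$ is the latest start, the leftmost occurrence of any prefix of $T[\gamma..n)$ contains a known start. Lemma 11 finds this occurrence, and binary search gives the next phrase. When $\Gamma$ is complete, the same lists give the leftmost occurrence of any fragment.

For $\gamma\in\Gamma$, let $\theta_\gamma$ be the least power of two $\theta$ such that the fragment on $[\gamma-\theta,\gamma+\theta]\cap[0,n)$ is leftmost. Define the *radius*
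$$\rho(x)=\min_{\gamma\in\Gamma}\max\{|x-\gamma|,\ \theta_\gamma\}.$$
Every nonempty leftmost fragment contains some $\gamma\in\Gamma$. Hence, for every power of two $\lambda$,
$$x\text{ lies in a leftmost fragment of length at most }\lambda\ \Longrightarrow\ \rho(x)\le\lambda. \tag{3}$$

The *class* of $x$ is the least $j\ge0$ with $\rho(x)\le\alpha^j$. It is at most $J$, because $\theta_0=1$. There are at most $3z$ positions of class 0, and they include all first occurrences of letters. We make them literals.

**Step 2: base pieces.** Between consecutive points of the form $\gamma\pm\theta_\gamma$, the function $\rho$ is a minimum of linear functions with slopes $1$, $0$ and $-1$. It therefore has at most three linear parts there. Cutting also at $\Gamma$, a sweep partitions the text into $O(z)$ *segments*. Each lies inside one LZ77 phrase and is of one of two kinds.

- On a *flat* segment, $\rho(x)=\theta_\gamma\ge|x-\gamma|$ for a fixed $\gamma$.
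- On a *sloped* segment, $\rho(x)=|x-\gamma|\ge\theta_\gamma$ for a fixed $\gamma$, its *apex*, which lies on one side of the segment.

For $j\ge1$, cut the class-$j$ positions of each segment at the multiples of $\alpha^j/2$. This gives $O(1)$ *base pieces* per segment and class. A base piece lies inside an LZ77 copy phrase, so it and all its parts occur earlier. By default it copies its leftmost occurrence. Base pieces are generated when needed and are not all stored.

**Step 3: merging.** Consider a sloped segment with apex $\gamma$. Class $j\ge1$ is *full* if the segment contains every integer $x$ on its side of $\gamma$ with $\alpha^{j-1}<|x-\gamma|\le\alpha^j$. Set aside the five lowest full classes. Split the remaining full classes into $O(\log J)$ dyadic intervals of class numbers.

For an interval $I=[i,i']$, let $Y$ be the part of the segment with classes in $I$, and put $\kappa=\alpha^{i-5}$. Since five classes were set aside, $\theta_\gamma\le\kappa$. Perform two tests.

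- **Periodic.** If $Y$ has a period $\pi\le\kappa$, make $Y$ one piece. It consists of two phrases. The first $\pi$ letters copy their leftmost occurrence, and the rest copies from $\pi$ positions back.
- **Aligned.** Otherwise, look for an occurrence of $Y$ shifted left by some $\eta\ge|Y|$, such that $|\gamma-\eta-\gamma'|\le\alpha\kappa$ for some $\gamma'\in\Gamma$ with $\theta_{\gamma'}\le\kappa$. If there is one, make $Y$ one piece that copies it.

If both tests fail, call the pair (segment, $I$) a *failure*. Recurse on the two halves of $I$, or keep the base pieces if $i=i'$. All unmerged base pieces also remain pieces.

Lemma 5 performs the first test. For the second, fix $I$ and the side of the apex. The admissible starting positions then form one interval for each eligible $\gamma'$, independently of $\gamma$. Lemma 11 finds the leftmost admissible occurrence, and we check whether $\eta\ge|Y|$. These $O(J)$ lists take $O(z)$ words in total.

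In an aligned piece, $\rho(x)=|x-\gamma|>\alpha^4\kappa$. Therefore
$$\rho(x-\eta)\le|x-\gamma|+\alpha\kappa\le(1+\alpha^{-3})\,\rho(x). \tag{4}$$

**Step 4: sampling.** Sample each piece independently with probability $1/(\alpha J)$. Encode a sampled piece afresh, as follows. Cut each of its base pieces, of class $j$ say, into at most $\alpha$ parts of length at most $\max\{1,\alpha^{j-1}/2\}$. Each part copies its leftmost occurrence.

There are $O(zJ)$ base pieces, so this adds $O(z)$ phrases in expectation. Count these phrases before storing them, and resample if the count exceeds twice this bound. With high probability, $O(\log n)$ trials suffice.

**Lemma 12.** *Step 3 leaves $O(z+\Delta)$ pieces.*

*Proof.* It suffices to count base pieces. Fix $j$, put $\lambda=\alpha^j$, and let $R_j=\{x:\rho(x)\le\lambda\}$. This set is the union of the intervals $[\gamma-\lambda,\gamma+\lambda]\cap[0,n)$ with $\theta_\gamma\le\lambda$.

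For $x\in R_j$, the fragment on $[x-2\lambda,x+2\lambda]$ is leftmost whenever it fits in $T$. Thus $|R_j|\le d_{4\lambda+1}+4\lambda$. It follows that $R_j$ has $O(1+d_{4\lambda+1}/\lambda)$ maximal intervals. For $j\ge1$ it also contains at most this order of multiples of $\lambda/2$. Every base piece starts at a segment boundary, at a boundary of some $R_j$, or at such a multiple. ∎

**Lemma 13.** *Step 3 leaves $O(g\log J)$ pieces.*

*Proof.* Each tested interval is an initial interval or a half of a failure. Each yields $O(1)$ pieces directly, and each segment has $O(1)$ further pieces. Since $z=O(g)$, it suffices to show that there are $O(g\log J)$ failures.

By (F2), fix a grammar with $O(g)$ rules and height $H=O(\log n)$. Our choice of $C$ ensures $H+1\le\alpha/2$. Take its encoding from (F3). Regard each span $B^{d-1}$ in that encoding as a node, with one extra label per run-length rule if $d>2$. There are $O(g)$ labels, and distinct nodes with the same label have disjoint spans.

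Consider a failure whose apex $\gamma$ is to the right of its segment. The other direction is symmetric, with first and last children exchanged. The interval $Y^+=[\gamma-\alpha^{i'},\gamma-\kappa)$ lies inside the segment and contains $Y$.

*Case 1: $Y^+$ contains a phrase start of the grammar's encoding.* Charge that position. It belongs to one segment. If its class is $c$, then $I$ meets $[c,c+4]$. So the position is charged $O(\log J)$ times.

*Case 2: $Y^+$ contains no such phrase start.* Then it lies inside one copy phrase. Since $\theta_\gamma\le\kappa$, the interval $[\gamma-\kappa,\gamma+\kappa]$ covers a leftmost fragment, so it contains a phrase start. Hence the phrase containing $Y^+$ ends within distance $\kappa$ of $\gamma$.

Descend from the node spanning this phrase. Let $\lambda$ be the length of the last child of the current node.

- If $\lambda\ge2\alpha^{i'}$, move to the last child.
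- If $\lambda\le\kappa$ and the rule is binary, move to the first child.
- If $\kappa<\lambda<2\alpha^{i'}$, stop.

Each move changes the right end by at most $\kappa$. So the current node always ends within $(H+1)\kappa\le\alpha\kappa/2$ of $\gamma$. It also starts at or before $\gamma-\alpha^{i'}$, and thus contains $Y$. A run-length node with $\lambda\le\kappa$ cannot occur, since $Y$ would then pass the periodic test. The descent therefore stops at a node with some label $A$. Charge the pair $(A,I)$.

No pair is charged twice in this direction. Suppose two failures with apexes $\gamma$ and $\gamma'$ charge it. If they stop at the same node, then $|\gamma-\gamma'|\le\alpha\kappa$. Their parts $Y$ would overlap, although they lie in different segments. So the two nodes are disjoint.

Say the node of $\gamma'$ lies $\eta$ positions to the left of the node of $\gamma$. Then $\eta\ge|Y|$, the string $Y$ occurs at this shift, $|\gamma-\eta-\gamma'|\le\alpha\kappa$, and $\theta_{\gamma'}\le\kappa$. The aligned test succeeds for $\gamma$, a contradiction.

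Finally, $A$ determines $\lambda$. With $c=\lceil\log_\alpha\lambda\rceil$, the stopping condition forces $I$ to meet $[c-1,c+4]$. Each label is therefore charged $O(\log J)$ times. ∎

**Lemma 14.** *With high probability, the resulting encoding has height $O(\alpha^4)$.*

*Proof.* Count the one or two pointer moves that leave an unsampled periodic piece as a single step. Every step from an unsampled piece lands to the left of that piece. Hence the path from a position under the pointers of Step 3 visits distinct pieces, and it is fixed before sampling.

Put $u=\lceil c\,\alpha J\log n\rceil$ for a large constant $c$. By a union bound over the starting positions and the trials, every such path meets a sampled piece or a literal within $u$ steps, with high probability. For large $C$ we have $u\le\alpha^3/2$, so $(1+\alpha^{-3})^u<2$.

By (3), a sampled step from class 1 reaches a literal. A sampled step from class $j\ge2$ reaches radius at most $\alpha^{j-1}/2$. Consider the at most $u$ unsampled steps that follow it.

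- A base or periodic step from class at most $j-1$ reaches radius at most $\alpha^{j-1}/2$, by (3).
- An aligned step multiplies the radius by at most $1+\alpha^{-3}$, by (4).

By induction, the radius stays below $\alpha^{j-1}$. The next sampled step thus starts in class at most $j-1$. A chain has at most $J$ sampled steps, so its length is $O(uJ)=O(\alpha^4)$. ∎

*Proof of Theorem 10.* Lemmas 12–14 give the size and height. The algorithm makes $z\alpha^{O(1)}$ fast operations. It stores only $\Gamma$, the segments, the search lists, the final pieces and the output. ∎

### 6.3 Correctness and Running Time

*Proof of Theorem 1.* The measure $F$ changes slowly. Suppose $T_0$ and $T$ are at most $k$ edits apart, where $1\le k\le|T_0|/2$.

- By (F4), $z(T_0)\le3z(T)+3k$.
- The string $T_0$ is a concatenation of $O(k)$ letters and substrings of $T$. In a grammar of height $O(\log n)$, each substring costs $O(\log n)$ extra rules. By (F2), $g(T_0)=O(g(T)+k\log n)$.
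- An edit changes $d_\lambda$ by at most $\lambda$, so $\Delta(T_0)\le\Delta(T)+O(k\log n)$.

A phase starts with $K=O(F(T_0))$. Thus $K\le C'(F(T)+k\log^2n)$ for a constant $C'\ge1$. Let the phase last
$$k=\max\{1,\lfloor K/(4C'\log^2|T_0|)\rfloor\}$$
edits. Then every version $T$ in the phase satisfies $K=O(F(T)+\log^2n)$. By Sections 4.3 and 6.1, the index takes $O(K)+\log^{O(1)}n$ words. Temporary storage for queries is polylogarithmic, apart from the pattern.

At the end of the phase, apply Theorem 10, build a new workspace and the structure of Section 4, and discard the old ones. Both copies fit in $O(F(T))+\log^{O(1)}n$ words. By (F4), $z(T)=O(K)$, so this takes $K\alpha^{O(1)}$ time, which is $\alpha^{O(1)}$ per edit. Lemma 9 gives the query bounds. A union bound covers all random events. The initial index is built by one recompression, starting from a plain text or, by (F2) and (F3), from any grammar.

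It remains to show that $\Delta=O(\delta+D/\log\alpha)$; the theorem then follows from $\delta\le z$. For $\lambda=\alpha^j$,
$$d_{4\lambda+1}/\lambda\le\min\{5\delta,\ n/\lambda,\ \sigma^{5\lambda}\}.$$
If $\delta<\sqrt n$, then $D=\Omega(\delta\log n)$, and the bound $\Delta=O(\delta J)$ suffices.

Otherwise $J=O(\delta)$ and $\log\delta=\Theta(\log n)$. The terms with $\sigma^{5\lambda}\le\delta$ or $\lambda\ge n/\delta$ sum to $O(\delta)$. The other terms have $\frac15\log_\sigma\delta<\lambda<n/\delta$. There are $O(1+D/(\delta\log\alpha))$ of them, and each is $O(\delta)$. ∎

For Corollary 2, take $\alpha=\Theta(\log n)$ or $\alpha=\Theta(n^{\varepsilon/c})$ for a large constant $c$, choosing $\alpha$ anew at each recompression. In the second case $D/\log\alpha=O(\delta)=O(z)$.

## Appendix A. Comparison of Dynamic Indexes

Here $r$ is the number of Burrows–Wheeler runs, and $L_{\max}$ is the length of the longest repeated substring. Expectation, amortization and our additive polylogarithmic space term are omitted.

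| Method | Space (words) | Edit of one letter | Time per reported position |
|---|---|---|---|
| SE-index [20] | $O(z\log n\log^*n)$ | $\log^{O(1)}n$ | $O(\log n)$ |
| Dynamic r-index [21] | $O(r)$ | $O((1+L_{\max})\log n)$ | $O(\log n)$ |
| Dynamic suffix array [22] | $O(D)$ | $O(\log^8n)$ | $O(\log^7n)$ |
| RR-index [23] | $O(D)$ | $O(\log^3n)$ | $O(\log n/\log\log n)$ |
| Corollary 2(1) | $O(\min\{g\log\log n,\ z+D/\log\log n\})$ | $\log^{O(1)}n$ | $\log^{O(1)}n$ |
| Corollary 2(2) | $O(z)$ | $O(n^\varepsilon)$ | $O(n^\varepsilon)$ |

## Appendix B. Details of the Parsing

### B.1 Proof of Lemma 3

Extend $S$ by blanks in both directions and define anchors on the extended string. The anchors of $S$ are those in the range stated in (1). Every position is a 0-anchor.

Let $k\ge1$ and $\tau=2^k$. For a $(k-1)$-anchor $p$, the interval $(p,p+\tau)$ contains at most one $(k-1)$-anchor. If it exists, call it $p^+$, and call $p$ and $p^+$ *neighbors*. Put $\nu(p)=\varphi(S[p-4\tau..p+4\tau))$. Call $p$ *dull* if $p^+$ exists and $\nu(p)=\nu(p^+)$, and *live* otherwise.

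A live $p$ without $p^+$ has color $2b$. Any other live $p$ has color $2i+a$, where $i$ is the lowest bit position in which $\nu(p)$ and $\nu(p^+)$ differ, and $a$ is that bit of $\nu(p)$. Live neighbors have different colors, since equal colors would make them agree in bit $i$. A *$k$-anchor* is a live anchor whose color is smaller than that of each live neighbor.

This decision reads the anchors and values $\nu$ within distance $2\tau$ of $p$. That proves (4) and, by induction, (1). Two $k$-anchors at distance less than $\tau$ would be neighbors, which proves (2).

We prove (3) by induction. For $k=0$ the stated substring is empty. For $k\ge1$, put $M=\beta\tau/2=(2b+6)\tau$ and $I=[M,|S|-M]$. From a live anchor in $I$, moving to live neighbors of smaller color reaches a $k$-anchor of $S$ within $2b$ moves. So every $(k-1)$-anchor in $I$ is dull.

If $I$ has no $(k-1)$-anchor, apply the induction hypothesis to $S[M-3\tau..|S|-M+3\tau)$. The periodic part obtained contains $S[2M..|S|-2M)$, as required.

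Otherwise let $p$ be the first $(k-1)$-anchor in $I$, and let $\pi=p^+-p<\tau$. The contexts of radius $4\tau$ around $p$ and $p^+$ are equal. By locality, $p-\pi$ and $p+2\pi$ are also $(k-1)$-anchors. Thus $p-\pi<M$. Repeating the argument, all positions $p,p+\pi,p+2\pi,\dots$ in $I$ are dull anchors whose next neighbor is at distance $\pi$. Their contexts show that $S[M..|S|-M)$ has period $\pi$. ∎

### B.2 Proof of Lemma 5

Period 1 is tested by one LCE query, and its root is the letter. Suppose the least period satisfies $2^j<\pi\le2^{j+1}\le\tau$. If $U$ had no $j$-anchor, its middle part from Lemma 3(3) would have period $\pi$ and a period at most $2^j$. The Fine–Wilf theorem would then give $U$ a period smaller than $\pi$. So $U$ has a $j$-anchor.

By locality, its $j$-anchors repeat with period $\pi$. Hence $[6\cdot2^j,10\cdot2^j]$ contains two of them at distance $\pi$. For each $j<\log_2\tau$, list the $O(1)$ anchors in this interval and test their differences by LCE. The smallest valid difference is $\pi$. If no difference at most $\tau$ is valid, there is no such period.

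Define the root as the smallest string $U[p..p+\pi)$ over the $j$-anchors $p\in[6\cdot2^j,6\cdot2^j+\pi)$. By locality, this set of rotations depends only on the bi-infinite periodic string. ∎

## Appendix C. Proof of Lemma 6

**One order.** Break ties by item number, and put $u=\Lambda\lceil\log n\rceil$. If $N<2\Lambda u^2$, store nothing and answer by repeated scans. Otherwise add dummy items so that $N$ is prime.

Divide the sorted order into buckets of $\Lambda$ items. Store the first item of each bucket and the weight sums before it. These can be computed in $O(\Lambda)$ passes, each extracting the next $\lceil N/\Lambda\rceil$ items with a heap. The bucket number $f(x)$ of an item $x$ is found by binary search.

It remains to enumerate a bucket fast. Repeated enumeration then selects an item inside it, or sums a prefix of it, with $O(1)$ temporary words.

A *table* uses $u$ independent random affine maps $\psi_1,\dots,\psi_u$ modulo $N$. It has $M=\lfloor N/(2\Lambda u)\rfloor\ge u$ chains. Chain $c\in[0,M)$ is defined by
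$$y_0=c,\qquad x_i=\psi_i(y_{i-1}),\qquad y_i=f(x_i).$$
For each distinct final value $y_u$, store one chain that reaches it. To search for bucket $y$, try every $i$. Continue from $y_i=y$ to $y_u$, look up the stored chain, recompute its $x_i$, and report this item if $f(x_i)=y$.

Fix an item $x$. Let $E_{c,i}$ be the event that chain $c$ has $x_i=x$ and no other chain has its final value. This event ensures that $x$ is reported.

The probability of $x_i=x$ is $1/N$. Fix another chain and a step. The probability that $x_i=x$ and the two chains first get the same value $y$ at that step is at most $\Lambda/N^2$. For step $i$ this follows from pairwise independence of $\psi_i$. For any other step it follows from pairwise independence at that step and independence of the maps. Therefore
$$\Pr[E_{c,i}]\ge\frac1N-\frac{Mu\Lambda}{N^2}\ge\frac1{2N}.$$
Events with the same $i$ and different $c$ are disjoint. Two events with different $i$ both occur with probability at most $1/N^2$. By inclusion–exclusion, the table reports $x$ with probability at least
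$$\frac{Mu}{2N}-\frac{(Mu)^2}{2N^2}\ge\frac1{16\Lambda}.$$
So $O(\Lambda\log n)$ independent tables cover all items with high probability. They take $O(M\Lambda\log n)=O(N/\Lambda)$ words. Searching them is fast, and building them takes $N\alpha^{O(1)}$ time.

**Several orders.** Suppose there are $d$ keys. Build the structure above for each of them. The ranks $r_1,\dots,r_d$ of an item are then computable fast by binary search. For each tuple $(e_1,\dots,e_{d-1})$ of integers between 0 and $\lceil\log N\rceil$, build it again for the lexicographic order on
$$\big(\lfloor r_1/2^{e_1}\rfloor,\dots,\lfloor r_{d-1}/2^{e_{d-1}}\rfloor,\ r_d\big).$$
Split the first $d-1$ query intervals into dyadic intervals of ranks. The query becomes a disjoint union of $O(\log^{d-1}n)$ sets, each contiguous in one of these orders. Binary searches and prefix sums answer it. Replacing $\Lambda$ by $\Lambda\lceil\log n\rceil^d$ gives the stated space. ∎

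## Appendix D. Proof of Lemma 7

**Marks.** If $\ell<8\beta$, every position of a member is a mark, and we always use case (a) with $q=0$.

Otherwise let $\tau=2^k$ be the largest power of two with $8\beta\tau\le\ell$. A *run* of $S$ is a fragment of length at least $\ell/2$, with least period at most $\tau$, that cannot be extended with that period. Every run contains one of the at most 16 aligned blocks of length $\ell/4$. By the Fine–Wilf theorem, that block has the same least period. So Lemma 5 and LCE queries list all runs and their roots fast.

The marks of $S$ are its $k$-anchors and both endpoints of its runs. There are $O(\beta)$ of them, and they can be listed fast.

If $U$ has a period at most $\tau$, return its least period. This satisfies (b). Otherwise, if $U$ has a $k$-anchor, take the first one as $q$. If it has none, Lemma 3(3) gives a run of $U$ that is not all of $U$. Take as $q$ an endpoint of this run strictly inside $U$. Both choices satisfy (a).

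Below, we reserve $O(\beta)$ item numbers per member and give unused ones weight zero and empty keys. We apply Lemma 6 with $\Lambda\beta$ in place of $\Lambda$. Let $U=V[0..\ell)$. Since $|V|\le L$, a window starting at $x$ is smaller than $V$ exactly when $S[x..|S|)<V$.

**Case (a).** Create an item of weight $w$ for each mark $p$ of a member $(S,w)$. Its keys are the reverse of $S[0..p)$, the string $S[p..|S|)$, and the number $|S|-p$. Selection by the second key gives property (1).

The windows counted by $\mathsf{below}(V)$ correspond bijectively, through $p=x+q$, to the items satisfying all of the following:

- $S[0..p)$ ends with $V[0..q)$;
- $S[p..|S|)$ starts with $V[q..\ell)$ and is smaller than $V[q..|V|)$;
- $|S|-p\ge L-q$.

Each condition restricts one key to an interval, so Lemma 6 gives the answer.

**Case (b).** Let $U$ have least period $\pi\le\tau$ and root $Z$. Let $y<\pi$ be the first position of $Z$ in $U$, and put $H=U[0..y)$. Write $V=HZ^{j^*}G^*$, where $G^*$ does not start with $Z$.

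Each occurrence of $U$ in a member $S$ lies in exactly one run $[s,e)$ with root $Z$. Let $f$ be the end of the last occurrence of $Z$ in that run, and put $G=S[f..|S|)$. By maximality, $G$ does not start with $Z$. The windows that start with an occurrence of $U$ in this run are those at positions $x$ with
$$s\le x\le\min\{e-\ell,\ |S|-L\},\qquad f-x=j\pi+y\ \text{ for some integer } j.$$
For them, $S[x..|S|)=HZ^jG$.

The range of $f-x$ does not depend on $U$. Written as pairs (quotient, remainder) modulo $\pi$, it splits into at most three rectangles $[j_1,j_2]\times[y_1,y_2]$. For each run and rectangle, create an item with keys $Z,G,y_1,y_2,j_1,j_2$ and weights $w$, $wj_1$, $wj_2$.

Neither $G$ nor $G^*$ starts with $Z$. Hence $HZ^jG<V$ exactly when one of the following holds:

- $j<j^*$ and $G<Z$;
- $j=j^*$ and $G<G^*$;
- $j>j^*$ and $Z<G^*$.

An item with root $Z$ and $y_1\le y\le y_2$ therefore contributes $w$ times
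$$[G<Z]\max\{0,\min\{j_2,j^*-1\}-j_1+1\}+[j_1\le j^*\le j_2]\,[G<G^*]+[Z<G^*]\max\{0,j_2-\max\{j_1,j^*+1\}+1\},$$
where a bracket is 1 if its condition holds and 0 otherwise.

Fix the outcomes of comparing $G$ with $Z$ and $G^*$, and of comparing $j_1$ and $j_2$ with $j^*$. The expression is then affine in $j_1$ and $j_2$, with coefficients known from the query. Thus $O(1)$ sums from Lemma 6 give $\mathsf{below}(V)$. ∎
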